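\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Exact binding threshold of out-of-phase nematicons\\in a bias-free liquid crystal cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when nonlocal attraction can balance the repulsion of two out-of-phase nematicons in a bias-free planar cell. In the paraxial model with saturable reorientation and reflecting plates, we prove that a stationary pair exists if and only if its propagation constant lies between that of a plane wave in the unperturbed crystal and the saturation limit. In-phase beams never form a stationary pair. We derive the divergence of the beam separation at the threshold, and show that energy-minimizing pairs exist above a critical power and not below it. The same proof gives the exact existence range of dipole solitons in biased nematics and in quadratic media.
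\end{abstract}

\section{Introduction}

Two spatial solitons in a local self-focusing medium attract when in phase and repel when out of phase~\cite{Stegeman}. In a nematic liquid crystal (NLC), elastic forces carry the light-induced reorientation far outside the beam~\cite{Conti}. The solitons of this medium, or \emph{nematicons}, therefore feel an additional attraction which does not depend on phase~\cite{Peccianti,Hu}. When the two forces cancel, out-of-phase beams travel side by side as a dipole soliton.

This balance has mostly been studied by approximate or numerical methods. Rasmussen \textit{et al.}~\cite{Rasmussen} predicted a critical degree of nonlocality from an effective-particle model in one transverse dimension. Two-dimensional dipoles were described approximately in Ref.~\cite{Reimbert}, and computed above a critical power~\cite{Lashkin} and in rectangular samples~\cite{Ye}. For a biased NLC the stationary equations coincide with those of quadratic solitons~\cite{Nikolov,Conti}, which contain one parameter $\alpha$. In one dimension, Yew \textit{et al.}~\cite{YCM} found by numerical continuation that bound states occupy the range $0<\alpha<1$, and Yew~\cite{Yew} analyzed their local bifurcation at $\alpha=1$.

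Rigorous results are available for a single nematicon in the unbounded biased medium~\cite{PM,Borgna}. For the quadratic system, symmetric multi-pulse solutions were constructed in higher dimensions~\cite{Zhao}, and uniqueness of the positive solution was established recently~\cite{Chen}. Closest to our existence proof is the work of Ghimenti and Van Schaftingen~\cite{GVS}, who obtained odd solutions of the Choquard equation by showing that the odd level is below twice the ground level. Their response function decays algebraically, so attraction always wins at large distances and there is no threshold. For an exponentially decaying response we know of no earlier proof of a necessary and sufficient condition for binding.

In a bias-free cell the range of the response is set by the plates, which also push a beam towards the midplane~\cite{Alberucci}. Izdebskaya \textit{et al.}~\cite{Izdebskaya} observed in such a cell that in-phase nematicons merge while out-of-phase nematicons stay nearly parallel. They attributed this to an intermediate degree of nonlocality, without a criterion for the balance.

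In this paper we derive that criterion, with no assumption on beam shape, separation or reorientation angle. The key step is an identity expressing both forces as integrals over the dark line between the beams, where the maximum principle can compare them. The work is analytical, and contains no experiments or simulations.

\section{Theoretical results}

We consider a cell of thickness $L$ along $y$, unbounded along $x$, with the director anchored at $\pi/4$ to the propagation axis $z$. In the frame that follows the walk-off, the envelope $\mathcal E$ and the director rotation $\xi$ obey the usual lossless paraxial equations with one elastic constant $K$ (see, e.g., Ref.~\cite{Hu} with the bias removed):
\[
2ik_0\bar n\,\mathcal E_z+\Delta\mathcal E+\tfrac12k_0^2\epsilon_a\sin(2\xi)\,\mathcal E=0,\qquad
4K\Delta\xi+\epsilon_0\epsilon_a\cos(2\xi)|\mathcal E|^2=0 .
\]
Here $\Delta=\partial_x^2+\partial_y^2$, $\bar n$ is the unperturbed index and $\epsilon_a=n_e^2-n_o^2$. We measure $x,y$ in units of $\ell=L/\pi$ and $z$ in units of $2k_0\bar n\ell^2$. With $\Gamma=k_0^2\ell^2\epsilon_a$, $\theta=\Gamma\xi$ and $|\psi|^2=\Gamma\ell^2\epsilon_0\epsilon_a|\mathcal E|^2/4K$, we obtain
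\begin{equation}\label{model}
i\psi_z+\Delta\psi+f(\theta)\psi=0,\qquad -\Delta\theta=f'(\theta)|\psi|^2,\qquad f(\theta)=\frac\Gamma2\sin\frac{2\theta}\Gamma ,
\end{equation}
in the strip $S=\R\times(0,\pi)$. We impose $\theta=\psi=0$ on the plates; the condition on $\psi$ is relaxed in Theorem~\ref{other}. We assume $2<\Gamma\le\infty$, where $\Gamma=\infty$ is the small-angle model $f(\theta)=\theta$.

The physical range is $0\le\theta\le\theta_m=\pi\Gamma/4$. We continue $f$ by $\theta$ for $\theta<0$ and by $\Gamma/2$ for $\theta>\theta_m$. By the maximum principle, solutions then stay in the physical range. The function $f$ is concave, $f'$ is Lipschitz, and
\begin{equation}\label{f}
0\le f'\le1,\qquad \theta f'(\theta)\le f(\theta)\le\theta .
\end{equation}

Let $\|\cdot\|$ be the $L^2$ norm, $X=H^1_0(S)$ and $S_+=S\cap\{x>0\}$. Every nonzero $u\in X$ satisfies $\|u\|<\|\nabla u\|$. ``Even'' and ``odd'' refer to $x$. We write $h_n(x)$ for the coefficients of a function $h$ in the basis $\sqrt{2/\pi}\sin ny$, and $c,C$ for positive constants.

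A stationary state $\psi=e^{i\lambda z}u$ of power $P=\|u\|^2>0$ is a real solution $(u,\theta)\in X\times X$ of
\begin{equation}\label{stat}
-\Delta u+\lambda u=g:=f(\theta)u,\qquad -\Delta\theta=\rho:=f'(\theta)u^2 .
\end{equation}
A plane wave in the unperturbed crystal has $\lambda=0$. By elliptic regularity $u,\theta\in H^2(S)\cap C^2(\bar S)$, and both tend to zero as $|x|\to\infty$. Also $\rho\not\equiv0$, so $\theta>0$. We call the state \emph{nodeless} if $u>0$ in $S$. We call it a \emph{pair} if $u$ is odd and positive in $S_+$, which describes two identical out-of-phase beams side by side.

To construct such states we treat $\theta\in X$ as a waveguide and put
\[
\mu(\theta)=\inf\Big\{\|\nabla v\|^2-\int f(\theta)|v|^2:\ v\in X,\ \|v\|=1\Big\}.
\]
For even $\theta$, let $\mu_o(\theta)$ be the same infimum over odd $v$. Since $f(\theta)\in L^2$, the essential spectrum of $-\Delta-f(\theta)$ is $[1,\infty)$. Hence $\mu$ or $\mu_o$, if smaller than 1, is an isolated eigenvalue, simple in its class. Its eigenfunction is positive in $S$ or $S_+$, respectively. We use the following form of concentration-compactness~\cite{Lions}.

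\begin{lemma}\label{cc}
Let $\theta_j$ be bounded in $X$. Let $v_j$ be the normalized eigenfunctions for $\mu(\theta_j)$, or for $\mu_o(\theta_j)$, and let these eigenvalues tend to $m<1$. Along a subsequence there are shifts $a_j$ such that, weakly in $X$,
\[
\theta_j(x+a_j,y)\rightharpoonup\theta,\qquad v_j(x+a_j,y)\rightharpoonup v\ne0,\qquad -\Delta v-f(\theta)v=mv .
\]
In particular $\mu(\theta)\le m$. If the $\theta_j$ are even, one can arrange that either \textup{(a)} $a_j=0$, or \textup{(b)} $a_j\to+\infty$ and $2\|\nabla\theta\|^2\le\liminf\|\nabla\theta_j\|^2$.
\end{lemma}

\begin{proof}
We have $1\le\|\nabla v_j\|^2\le m+o(1)+\|\theta_j\|\,\|v_j\|_{L^4}^2$ and $\|v_j\|_{L^4}^2\le C\|\nabla v_j\|$. Thus $v_j$ is bounded in $X$ and $\|v_j\|_{L^4}\ge c$. Summing the Sobolev inequality over the boxes $I_k=(k,k+1)\times(0,\pi)$ gives
\[
\|v_j\|_{L^4}^4\le C\|\nabla v_j\|^2\sup_k\|v_j\|_{L^4(I_k)}^2 .
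\]
So $\|v_j\|_{L^4(I_{a_j})}\ge c$ for some $a_j$. Local compactness of the Sobolev embedding gives $v\neq0$ and the limit equation. For even $\theta_j$ we may take $a_j\ge0$, and bounded shifts may be replaced by zero. If $a_j\to\infty$, then $\|\nabla\theta\|^2\le\liminf\int_{S_+}|\nabla\theta_j|^2$, which is (b).
\end{proof}

We first treat nodeless states. These include a single nematicon at any height in the cell and any stationary arrangement of in-phase beams.

\begin{theorem}\label{single}
A nodeless state exists if and only if $-1<\lambda<\Gamma/2-1$. After a shift in $x$, every such state is symmetric about $x=0$ and $y=\pi/2$, and decreases with $|x|$ and $|y-\pi/2|$. Hence there is no stationary in-phase pair, and no stationary nematicon off the midplane.
\end{theorem}

\begin{proof}
Every stationary state satisfies $(1+\lambda)P<\int f(\theta)u^2\le\Gamma P/2$, so $\lambda<\Gamma/2-1$. If $u>0$ and $\lambda\le-1$, the equation $-u_1''+(1+\lambda)u_1=g_1>0$ makes $u_1$ positive and strictly concave on $\R$, which is impossible.

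For $\lambda$ in the stated range, define
\begin{align*}
J(\lambda)&=\inf\{\tfrac12\|\nabla\theta\|^2:\ \mu(\theta)\le-\lambda\},\\
J_o(\lambda)&=\inf\{\tfrac12\|\nabla\theta\|^2:\ \theta\text{ even},\ \mu_o(\theta)\le-\lambda\}.
\end{align*}
Both sets are nonempty: take an odd normalized $v\in C_c^\infty(S)$ with $\|\nabla v\|^2<\Gamma/2-\lambda$, and an even $\theta$ which is large on its support. By Lemma~\ref{cc}, $J(\lambda)$ is attained at some $\theta$, and $\theta\ne0$ because $\mu(0)=1$. The derivative of the simple eigenvalue $\mu$ with respect to $\theta$ is $-f'(\theta)v^2\not\equiv0$. The multiplier rule therefore gives
\[
-\Delta\theta=Pf'(\theta)v^2,\qquad P\ge0,\qquad P\,(\mu(\theta)+\lambda)=0 .
\]
As $\theta\ne0$, we have $P>0$, and $u=\sqrt P\,v$ is a nodeless state. In the same way, \emph{any minimizer of $J_o(\lambda)$ yields a pair}.

The symmetry follows by the method of moving planes~\cite{GNN,BS}. Let $\Sigma_t$ be $S\cap\{x>t\}$, or $S\cap\{y>t\}$ with $\pi/2\le t<\pi$. Let $u^t,\theta^t$ be the reflections in the line $x=t$ or $y=t$. Put $p=(u-u^t)_+$ and $r=(\theta-\theta^t)_+$, both in $H^1_0(\Sigma_t)$. Subtract the reflected equations and test with $p$ and $r$. By (\ref{f}) and the monotonicity of $f'$,
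\[
\|\nabla p\|^2+\lambda\|p\|^2\le\int(\theta p^2+upr),\qquad \|\nabla r\|^2\le2\int upr .
\]
Since $\lambda>-1$, it follows that $\|\nabla r\|\le C\|p\|$ and $\|\nabla p\|^2\le C\eta(t)\|\nabla p\|^2$, where $\eta(t)=\|\theta+u\|_{L^2(\{p>0\})}$. Thus $p=r=0$ whenever $\eta(t)$ is small, in particular near the upper end of the range of $t$.

Decrease $t$ as long as $p=r=0$, down to a value $t_0$. This value is finite, since $u\to0$ as $x\to-\infty$. In $\Sigma_{t_0}$ we have $u^{t_0}\ge u$ and $(-\Delta+\lambda)(u^{t_0}-u)\ge0$, so either $u^{t_0}\equiv u$ or $u^{t_0}>u$. In the second case $\eta(t)\to0$ as $t\to t_0$ by dominated convergence, and the line can be moved further, unless it has reached $y=\pi/2$. For the $x$ direction we conclude that $u^{t_0}\equiv u$. For the $y$ direction, this identity contradicts the boundary condition if $t_0>\pi/2$, so $t_0=\pi/2$. Repeating the argument from the other plate gives the symmetry. The inequalities $u\le u^t$ for $t\ge t_0$ give the monotonicity.
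\end{proof}

We now turn to out-of-phase beams and to our main result.

\begin{theorem}\label{main}
A pair exists if and only if $0<\lambda<\Gamma/2-1$.
\end{theorem}

The optical tail decays along $x$ at the rate $\sqrt{1+\lambda}$, while the response of the cell decays at the rate 1. So a balance is possible exactly when the optical decay length is shorter than $L/\pi$. Comparing tails only suggests this for distant beams. The theorem also excludes a balance between strongly overlapping ones.

\begin{proof}[Proof of necessity]
The upper bound was shown above. Let $(u,\theta)$ be a pair. Multiply Eqs.~(\ref{stat}) by $2u_x$ and $\theta_x$, add, and integrate over $S_+$. The right-hand sides sum to $\partial_x[f(\theta)u^2]$, so
\[
\int_0^\pi\Big[u_x^2-u_y^2-\lambda u^2+f(\theta)u^2+\tfrac12\theta_x^2-\tfrac12\theta_y^2\Big]_{x=0}dy=0 .
\]
Because $f'$ is nonincreasing, $u^2$ determines $\theta$ uniquely, and so $\theta$ is even. Thus $u=u_y=\theta_x=0$ at $x=0$, and
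\begin{equation}\label{force}
\int_0^\pi u_x(0,y)^2\,dy=\frac12\int_0^\pi\theta_y(0,y)^2\,dy .
\end{equation}
The left side is the interference repulsion, and the right side is the elastic attraction.

To compare them, imagine a third anchoring plate on the dark line. That is, let $\varphi\in H^1_0(S_+)$ solve $-\Delta\varphi=\rho$. The maximum principle gives $0\le\varphi\le\theta$. Solving mode by mode,
\begin{equation}\label{modes}
\theta_n(x)=\frac1{2n}\int_\R e^{-n|x-x'|}\rho_n(x')\,dx',\qquad
\varphi_n'(0)=\int_0^\infty e^{-nx}\rho_n\,dx=n\theta_n(0),
\end{equation}
where the last equality uses that $\rho$ is even. By Parseval's identity, Eq.~(\ref{force}) becomes
\begin{equation}\label{force2}
\int_0^\pi u_x(0,y)^2\,dy=\frac12\int_0^\pi\varphi_x(0,y)^2\,dy .
\end{equation}
Both sides are positive, since $\varphi_1'(0)>0$. On the other hand, Eqs.~(\ref{stat}) give
\begin{equation}\label{comp}
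\big[-\Delta+f'(\theta)u\big](u-\varphi)=\big[-\lambda+f(\theta)-f'(\theta)\varphi\big]u\quad\text{in }S_+ .
\end{equation}
Suppose $\lambda\le0$. The right side of (\ref{comp}) is then nonnegative, by (\ref{f}) and $\varphi\le\theta$. Also $f'(\theta)u\ge0$ and $u-\varphi\in H^1_0(S_+)$. Testing with the negative part of $u-\varphi$ gives $u\ge\varphi$. Both functions vanish at $x=0$, so $u_x(0,y)\ge\varphi_x(0,y)\ge0$. The repulsion is thus at least twice the attraction, which contradicts (\ref{force2}).
\end{proof}

For sufficiency we show that two distant nematicons with $\lambda>0$ gain energy by binding.

\begin{lemma}\label{bind}
Let $(u,\theta)$ be nodeless with $\lambda>0$. There is an even $\Phi\in X$ with $\mu_o(\Phi)\le-\lambda$ and $\|\nabla\Phi\|^2<2\|\nabla\theta\|^2$.
\end{lemma}

\begin{proof}
For a bounded Lipschitz function $w(x)$, testing the first of Eqs.~(\ref{stat}) with $w^2u$ gives Agmon's identity~\cite{Agmon}
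\begin{equation}\label{agmon}
\|\nabla(wu)\|^2+\lambda\|wu\|^2-\int f(\theta)w^2u^2=\int w'^2u^2 .
\end{equation}
Fix $1<\sigma<\sqrt{1+\lambda}$ and take $w=e^{\sigma\min(|x|,M)}$. Then $(1+\lambda-\sigma^2)\|wu\|^2\le\int\theta w^2u^2$. As $\theta\to0$ at infinity, $\|wu\|$ is bounded uniformly in $M$. In contrast, Eq.~(\ref{modes}) gives $\theta_1(x)\ge ce^{-|x|}$. For large $R$, therefore,
\begin{equation}\label{tails}
\int_{x<1-R}u^2\le Ce^{-2\sigma R},\qquad \int_{x<-R}|\nabla\theta|^2\ge ce^{-2R}.
\end{equation}

Let $\chi(x)$ be 0 for $x\le-R$, 1 for $x\ge1-R$, and linear in between. For $w=\chi$, the left side of (\ref{agmon}) is at most $Ce^{-2\sigma R}$. Replacing $\theta$ by $(1+s)\theta$, with $s>0$ small, lowers it by at least $cs$, uniformly in large $R$. Indeed, $f$ is nondecreasing, and $f'\ge c$ on a fixed disc where $0<\theta<\theta_m/2$. So the choice $s=C'e^{-2\sigma R}$ makes the expression nonpositive. Put
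\[
\Phi=(1+s)\,\theta(|x|-R,y),\qquad U=\operatorname{sgn}(x)\,(\chi u)(|x|-R,y).
\]
The odd trial function $U$ shows that $\mu_o(\Phi)\le-\lambda$. By (\ref{tails}),
\[
\|\nabla\Phi\|^2\le2\big(1+C'e^{-2\sigma R}\big)^2\big(\|\nabla\theta\|^2-ce^{-2R}\big).
\]
This is less than $2\|\nabla\theta\|^2$ for large $R$, because $\sigma>1$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
We follow the two-level strategy of Ref.~\cite{GVS}. Lemma~\ref{bind}, applied to a minimizer of $J(\lambda)$, gives $J_o(\lambda)<2J(\lambda)$. Apply Lemma~\ref{cc} to a minimizing sequence for $J_o(\lambda)$; here $m\le-\lambda$. Case (b) would give $J_o(\lambda)\ge\|\nabla\theta\|^2\ge2J(\lambda)$. So (a) holds, $\theta$ is even, $v$ is odd, and $\mu_o(\theta)\le-\lambda$. Thus $\theta$ attains $J_o(\lambda)$ and yields a pair.
\end{proof}

Next we describe how the pair dissociates at the threshold. Let $d=2P^{-1}\int|x|u^2$ be the distance between the centroids of the two beams.

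\begin{theorem}\label{sep}
For the pairs obtained from minimizers of $J_o(\lambda)$,
\[
2\ln2\le\liminf_{\lambda\downarrow0}\lambda d\le\limsup_{\lambda\downarrow0}\lambda d<\infty .
\]
In the small-angle model, $\lambda d\to2\ln2$.
\end{theorem}

\begin{proof}
Take any sequence $\lambda\downarrow0$, with pairs $u=\sqrt P\,v$ and $\theta$. We omit the sequence index and pass to subsequences freely. Multiplying a minimizer of $J(0)$ by $1+s$ strictly lowers $\mu$, so $\limsup J(\lambda)\le J(0)$. Hence
\begin{equation}\label{level}
\limsup\int_{S_+}|\nabla\theta|^2=\limsup J_o(\lambda)\le2J(0).
\end{equation}
Lemma~\ref{cc} provides shifts $a$ and limits $\bar\theta\ne0$, $\bar v$ with $m=0$. By the strong maximum principle $\bar v\ne0$ almost everywhere, so $f'(\bar\theta)\bar v^2\not\equiv0$. Testing $-\Delta\theta=Pf'(\theta)v^2$ with a fixed function shifted by $a$ shows that $P$ has a finite limit. The limit is positive, as $\bar\theta\ne0$. We thus obtain a stationary state $(\bar u,\bar\theta)$ with $\lambda=0$. In case (a) it would be a pair, contrary to Theorem~\ref{main}. So $a\to\infty$ and $\bar u>0$.

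Since $\|\nabla\bar\theta\|^2\ge2J(0)$, Eq.~(\ref{level}) implies that $\theta-\bar\theta(x-a,y)\to0$ in $H^1(S_+)$. The difference is bounded in $H^2$, so it also tends to zero uniformly in $S_+$. Thus $\theta\le1/4$ for $\big||x|-a\big|\ge R$, with $R$ fixed. Use (\ref{agmon}) with truncations of $w=\exp(\frac34\big||x|-a\big|)$. As $9/16+1/4<1$, we get $\|\nabla(wu)\|\le C$. The corresponding identity for $\theta$ gives
\[
\tfrac7{16}\|\nabla(w\theta)\|^2\le\int w^2\theta u^2\le C .
\]
By the Sobolev inequality, $\|w^2g\|+\|w^2\rho\|\le C$. Moreover, $d=2a+O(1)$.

We now evaluate both sides of (\ref{force2}), using (\ref{modes}) and $u_n'(0)=\int_0^\infty e^{-x\sqrt{n^2+\lambda}}g_n\,dx$. Since $e^{-2x}w^{-2}\le e^{-3a/2}e^{-x/2}$, the Cauchy--Schwarz inequality shows that the modes $n\ge2$ contribute $O(e^{-3a})$ in total. For $n=1$, put $\kappa=\sqrt{1+\lambda}$. Local convergence and the weighted bounds give
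\[
e^{\kappa a}u_1'(0)\to A=\int_\R e^{-x}\bar g_1\,dx,\qquad e^{a}\varphi_1'(0)\to B=\int_\R e^{-x}\bar\rho_1\,dx,
\]
with $0<A,B<\infty$. Equation~(\ref{force2}) yields $e^{2(\kappa-1)a}\to2A^2/B^2$, that is,
\[
\lambda d\to2\ln(2A^2/B^2).
\]
By the Green representation in (\ref{modes}), $A$ and $B$ are the limits of $2e^{-x}\bar u_1$ and $2e^{-x}\bar\theta_1$ as $x\to-\infty$. Identity (\ref{comp}) holds for $(\bar u,\bar\theta)$ on all of $S$, with $\varphi=\bar\theta$ and $\lambda=0$. It gives $\bar u\ge\bar\theta$, with equality if $f(\theta)=\theta$. Hence $A\ge B$, and $A=B$ in the small-angle model.
\end{proof}

An experiment controls the power and the launch angle rather than $\lambda$. We therefore introduce the energy
\[
H(u)=\min_{\theta\in X}F(u,\theta),\qquad F(u,\theta)=\|\nabla u\|^2-\int f(\theta)|u|^2+\tfrac12\|\nabla\theta\|^2 .
\]
The functional $F$ is strictly convex in $\theta$, and its minimizer $\theta[u]$ solves the director equation. H\"older's and the Gagliardo--Nirenberg inequalities give
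\begin{equation}\label{coercive}
H(u)\ge\|\nabla u\|^2-C\|u\|^3\|\nabla u\| .
\end{equation}
By monotonicity of $f'$ and elliptic regularity, $u\mapsto\theta[u]$ is Lipschitz from bounded sets of $X$ to $H^2$. So $u\mapsto f(\theta[u])u$ is Lipschitz on bounded sets of $X$. The standard contraction argument~\cite{Cazenave} gives a unique solution of (\ref{model}) for every input in $X$. It conserves $P$, $H$ and parity, and is global by (\ref{coercive}).

Let $E(P)$ be the infimum of $H$ at power $P$, and $E_o(P)$ the infimum over odd fields. Then $2E(P/2)$ is the least energy of two equal, infinitely separated beams.

\begin{theorem}\label{power}
There is a critical power $P_*$ with the following properties.
\begin{enumerate}
\item[(i)] $E_o(P)$ is attained for every $P>P_*$ and for no $0<P<P_*$. Every minimizer is a pair, up to a constant phase.
\item[(ii)] For $P>P_*$, an odd input close in $X$ to the set of minimizers stays close to it for all $z$.
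\item[(iii)] If an even or odd input has $H<2E(P/2)$, there are $R,\delta>0$ such that $\int_{|x|<R}|\psi|^2\ge\delta$ for all $z$. Such odd inputs exist if and only if $P>P_*$. In contrast, the in-phase sum of two copies of a minimizer of $E(P/2)$, rescaled to power $P$, is such an input at every power and separation.
\item[(iv)] $5.8<P_*<\infty$, and $P_*<53$ if $\Gamma\ge100$.
\end{enumerate}
\end{theorem}

\begin{proof}
Exchanging the infima gives
\begin{equation}\label{dual}
E(P)=\inf_\theta\big[P\mu(\theta)+\tfrac12\|\nabla\theta\|^2\big],\qquad
E_o(P)=\inf_{\theta\text{ even}}\big[P\mu_o(\theta)+\tfrac12\|\nabla\theta\|^2\big].
\end{equation}
Both functions are therefore concave. Furthermore, $E_o(P)\le2E(P/2)<P$. The first inequality follows from two disjoint mirror copies of compactly supported trial functions. For the second, take $u=\epsilon^{1/2}h(\epsilon x)\sin y$ and $\theta=s\epsilon h(\epsilon x)\sin y$, with $0\le h\in C_c^\infty$. Then $F\le\|u\|^2+C\epsilon^2-\epsilon(cs-Cs^2)<\|u\|^2$ if $s$, and then $\epsilon$, is small.

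Along minimizing sequences in (\ref{dual}) the eigenvalues thus stay below 1. By (\ref{coercive}) we may choose the sequences bounded, so Lemma~\ref{cc} applies. It shows that $E(P/2)$ is attained by a nodeless state $(u,\theta,\lambda)$, for which
\begin{equation}\label{two}
2E(P/2)=-\lambda P+\|\nabla\theta\|^2 .
\end{equation}

Suppose that $E_o(P)<2E(P/2)$. Let $u_j$ be any odd minimizing sequence, and $\theta_j=\theta[u_j]$. Case (b) of Lemma~\ref{cc} would give $E_o(P)\ge P\mu(\theta)+\|\nabla\theta\|^2\ge2E(P/2)$. So (a) holds, and
\[
E_o(P)\le P\mu_o(\theta)+\tfrac12\|\nabla\theta\|^2\le Pm+\tfrac12\lim\|\nabla\theta_j\|^2\le E_o(P).
\]
Hence $\theta_j\to\theta$ strongly, and $u_j/\sqrt P$ is a minimizing sequence for the isolated simple eigenvalue $\mu_o(\theta)$. A subsequence of $u_j$ therefore converges in $X$ to a minimizer.

The function $E_o$ is continuous on $[0,\infty)$ with $E_o(0)=0$. It tends to $-\infty$, since $\mu_o$ takes negative values when $\Gamma>2$. \emph{Define $P_*$ as its largest maximum point.}

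(i) A minimizer $u$ of $E_o(P)$ is an eigenfunction for $\mu_o(\theta[u])<1$. It is thus a pair up to a phase, and $\lambda>0$ by Theorem~\ref{main}. By (\ref{dual}), $E_o(P')\le E_o(P)-\lambda(P'-P)$ for all $P'$, which forces $P\ge P_*$.

Conversely, let $P>P_*$ and assume $E_o(P)=2E(P/2)$. For the state in (\ref{two}),
\[
E_o(P)<E_o(P_*)\le2E(P_*/2)\le-\lambda P_*+\|\nabla\theta\|^2=E_o(P)+\lambda(P-P_*).
\]
So $\lambda>0$. Lemma~\ref{bind} and (\ref{two}) then give $E_o(P)<2E(P/2)$, a contradiction. The strict inequality therefore holds for all $P>P_*$, and $E_o(P)$ is attained. It fails for $P<P_*$, where there is no minimizer, and by continuity at $P_*$.

(ii) We argue as Cazenave and Lions~\cite{CL}. If odd inputs $\psi_j(0)$ approach the set of minimizers, then for any $z_j$ the fields $\psi_j(z_j)$, rescaled to power $P$, form a minimizing sequence. By the compactness just proved, they approach that set too.

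(iii) If the bound fails, then $\psi(z_j)\rightharpoonup0$ for some $z_j$, and the even functions $\theta_j=\theta[\psi(z_j)]$ tend weakly to zero. We have $P\mu(\theta_j)+\frac12\|\nabla\theta_j\|^2\le H<P$, so Lemma~\ref{cc} applies. Case (a) contradicts $\mu(0)=1$, and case (b) contradicts $H<2E(P/2)$. The claim on odd inputs was shown in the proof of (i).

For in-phase beams, let $(u_\pm,\theta_\pm)$ be two symmetrically placed copies of the state in (\ref{two}), which is even by Theorem~\ref{single}. Put $U=u_++u_-$ and $\Phi=\max(\theta_+,\theta_-)$. Then $(-\Delta+\lambda)U\le f(\Phi)U$, and
\[
\|\nabla\Phi\|^2=2\|\nabla\theta\|^2-\|\nabla\min(\theta_+,\theta_-)\|^2<2\|\nabla\theta\|^2 .
\]
Hence $F(\sqrt P\,U/\|U\|,\Phi)<-\lambda P+\|\nabla\theta\|^2=2E(P/2)$.

(iv) We use Weinstein's inequality~\cite{Weinstein}, $\int u^4\le(2/P_T)\|u\|^2\|\nabla u\|^2$, where $P_T\approx11.70$ is the power of the Townes soliton. A pair has $\lambda>0$ and $\|\theta\|\le\|u^2\|$, so $\|\nabla u\|^2<\int\theta u^2\le\int u^4$. Every pair thus has $P>P_T/2$, and $P_*\ge P_T/2>5.8$.

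For the upper bound take $q=\frac{9\pi}{16}\operatorname{sech}^2(x/2)\sin y$. Direct integration gives $\|q\|^2=27\pi^3/64$ and $\|\nabla q\|^2=\int q^3=\frac65\|q\|^2$. If $\Gamma\ge100$, then $f(2q)\ge0.999\cdot2q$, so
\[
F(\sqrt{2.01}\,q,2q)\le(2.01-4.02\cdot0.999+2)\|\nabla q\|^2<0 .
\]
Therefore $E_o(P)<0$ at $P=4.02\|q\|^2<53$. By concavity $E_o\ge0$ on $[0,P_*]$, so $P_*<53$.
\end{proof}

Part (iii) also gives a range of launch angles. Tilting the two halves of a real input $U$ by the factor $e^{i\beta|x|}$ raises $H$ by exactly $\beta^2P$. The beams therefore cannot separate completely if $\beta^2P<2E(P/2)-H(U)$.

For the cell of Ref.~\cite{Izdebskaya} ($L=65\,\mu$m, wavelength 532~nm, $\epsilon_a=0.477$) we have $\Gamma\approx2.8\times10^4$. The unit of power is $2c_0\bar nK/(\Gamma\epsilon_a)$, where $c_0$ is the speed of light. With $\bar n=1.6$ and a typical value $K=10$~pN, this is about $0.7\,\mu$W. The critical power then lies roughly between 4 and $40\,\mu$W, at least a hundred times below the 4.7~mW launched in the experiment.

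Finally, we extend the criterion to biased media and to plates that light can penetrate.

\begin{theorem}\label{other}
\textup{(i)} In $\R$ or $\R^2$, the system
\[
-\Delta u+\kappa^2u=f(\theta)u,\qquad-\Delta\theta+\theta=f'(\theta)u^2
\]
has an $H^1$ solution with $u$ odd in $x$ and positive for $x>0$ if and only if $1<\kappa^2<\Gamma/2$.

\textup{(ii)} In the bias-free cell, let $u\in H^1(\R^2)$ extend into the plates, where $\theta=0$ and the equation for $u$ has an extra constant potential $W\ge0$. Let $\nu\in[0,1)$ be the bottom of the spectrum of $-\partial_y^2+W\mathbf 1_{y\notin(0,\pi)}$. There is no pair for $\lambda\le0$, and there is a pair for $1-\nu<\lambda<\Gamma/2-1$.
\end{theorem}

\begin{proof}
We list the changes to the proof of Theorem~\ref{main}, including its lemmas and the construction of minimizers of $J$.

(i) Put $\lambda=\kappa^2-1$. Replace $-\Delta$ by $1-\Delta$ and $\|\nabla\cdot\|$ by the $H^1$ norm. On $\R$, omit $y$ and keep only $n=1$. On $\R^2$, use unit squares in Lemma~\ref{cc} and allow shifts in $y$, which preserve parity. Replace the sine series by the Fourier integral in $y$, and $n$ by $\sqrt{1+k^2}$. The balance at $x=0$ becomes
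\[
\int u_x^2\,dy=\tfrac12\int(\theta_y^2+\theta^2)\,dy=\tfrac12\int\varphi_x^2\,dy ,
\]
and $\int\varphi_x\,dy=\int_{x>0}e^{-x}\rho>0$. Since $\theta=(2\pi)^{-1}K_0*\rho$, the second bound in (\ref{tails}) holds with $e^{-2\sigma'R}$ for any $\sigma'>1$. We choose $\sigma'<\sigma$.

(ii) Add $W\int_{\R^2\setminus S}u^2$ to $\|\nabla u\|^2$. The essential spectrum now starts at $\nu$, and Lemma~\ref{cc} holds for $m<\nu$, with the $L^4$ norms taken over $S$. Identity (\ref{agmon}) gives decay at every rate $\sigma<\sqrt{\nu+\lambda}$, so $\sigma>1$ is allowed when $\lambda>1-\nu$. This gives existence. For nonexistence, the left side of (\ref{force2}) is integrated over all $y$, which can only increase it. The comparison $u\ge\varphi$ persists, because $u\ge0=\varphi$ on the plates.
\end{proof}

For $\Gamma=\infty$, the system in (i) is the standard model of a biased NLC. After rescaling it is also the quadratic-soliton system, with $\alpha=\kappa^{-2}$. Dipoles therefore exist exactly for $0<\alpha<1$. This proves, for the antisymmetric two-pulse state, the range found numerically in Ref.~\cite{YCM}, and shows that it is the same in two transverse dimensions.

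\section{Conclusions}

We have found the exact condition for two out-of-phase nematicons to form a stationary pair in a bias-free cell with reflecting plates: the optical decay length must be shorter than $L/\pi$. Saturation of the director does not move this threshold. Close to it the separation of the minimizing pairs diverges as $1/\lambda$, with coefficient $2\ln2$ for small angles. In-phase beams have no stationary two-hump state, and are energetically bound at every power.

These results are consistent with the merging and the parallel propagation reported in Ref.~\cite{Izdebskaya}. They also show that the out-of-phase balance is not confined to an intermediate regime, since it is available at every power above $P_*$. Our stability result covers only perturbations that keep the field odd, such as a common vertical offset or a symmetric tilt. Stability against general perturbations, which depends on the geometry in related models~\cite{Ye}, remains open. Scattering losses and the value of the measured coalescence angle are outside the present analysis.

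\end{document}
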